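\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[An index one minimal surface of genus three]{An index one minimal
surface of genus three in a positively curved projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem, stated by Ros, that some metric of
positive sectional curvature on $RP^3$ admits a closed orientable embedded
minimal surface of genus $3$, index $1$ and nullity $0$. A new surface is
needed, because the one originally proposed has index at least $4$.
\end{abstract}

\maketitle

\section{Introduction}

Curvature restricts the topology of minimal surfaces of low index. In a closed
orientable $3$-manifold with $Ric\geq 0$, a closed two-sided minimal surface of
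index one has genus at most $3$, Ros \cite{ros1}, and the Schwarz $P$ surface in
the cubic flat torus attains this value, Ross \cite{ross}. When $Ric>0$, the
index one surfaces obtained by min-max by Ketover, Marques and Neves \cite{kmn}
have genus at most $2$. Schoen conjectured that genus $3$ never occurs in that
case, see Neves \cite{neves}, and Viana \cite{viana} confirmed this for spherical
space forms with large fundamental group.

\vspace{.2cm}

The purpose of this paper is to prove the following counterexample. The
statement is due to Ros \cite{ros}.

\begin{theorem}\label{main}
The projective space $RP^3$ carries a Riemannian metric of positive sectional
curvature which admits a closed orientable embedded minimal surface of genus
$3$, index $1$ and nullity $0$.
\end{theorem}

The only earlier argument we know is the one in \cite{ros}. It starts from a cube
with antipodal boundary points identified and from the {\it twisted $P$ surface}
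inside it, and it rests on the assertion that this surface has index $1$. That
assertion is incorrect: we show in Proposition \ref{twisted} that the index is at
least $4$. So the surface has to be changed, and not only the argument.

\vspace{.2cm}

We keep the plan of \cite{ros}, which is to find a nondegenerate surface in a
singular flat $RP^3$, round off the singularities by convexity, and apply the
implicit function theorem. We place Ros' example in a family of surfaces
$\Sigma_\alpha\subset RP^3_\alpha$, $\pi/6<\alpha\leq\pi/4$, in which it is the
endpoint $\alpha=\pi/4$. Each $\Sigma_\alpha$ is made of eight copies of a minimal
hexagon whose Gauss image is explicit.

Next we take $\alpha=0.669$ and cut the Gauss image into three rectangles and
three half lenses. On these pieces the index form is estimated by inequalities
in one variable, and two applications of the Cauchy--Schwarz inequality give
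index $1$ and nullity $0$. Finally, the positively curved metrics are given by
a single formula.

\begin{remark}
The proof does not use Ross' theorem, crystallographic groups, or approximation
theorems for convex bodies. Its cost is a short numerical evaluation of
elementary functions. The margins are small, so we record the formulas, the
values and the bounds for all remainders.
\end{remark}

\section{Preliminaries}

Let $\Sigma$ be a closed two-sided minimal surface in a Riemannian $3$-manifold,
with unit normal $N$ and second fundamental form $A$. Its {\it index} and
{\it nullity} are the numbers of negative and of zero eigenvalues of the
{\it index form}
\[
Q(u)=\int_\Sigma |\nabla u|^2-\big(Ric(N)+|A|^2\big)u^2 .
\]
We write $Q_D$ for the same integral over a region $D$. If the ambient metric is
flat near $\Sigma$, the Gauss map is locally defined and conformal, and
\begin{equation}\label{gauss}
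Q_D(u)=\int_D|\nabla u|^2-2u^2
\end{equation}
in the metric pulled back from the unit sphere; compare Montiel and Ros
\cite{montielros}.

\vspace{.2cm}

Suppose that $\Sigma$ is embedded and has nullity $0$ for a metric $g_0$, and let
$g_\delta$ be a smooth family of metrics. The mean curvature of normal graphs over
$\Sigma$ has as its linearization the Jacobi operator, which is then an
isomorphism $C^{2,1/2}\to C^{0,1/2}$. By the implicit function theorem, for small
$\delta$ some graph close to $\Sigma$ is minimal for $g_\delta$. The eigenvalues
vary continuously, so this graph has the same index as $\Sigma$ and nullity $0$.

\vspace{.2cm}

We will use Picone's inequality on an interval. For a weight $\omega\geq 0$ and
a function $y$, expanding $\int\omega(u'-yu)^2\geq0$ gives
\begin{equation}\label{picone}
\int\omega\,u'^2\ \geq\ \big[\omega y u^2\big]-\int\big((\omega y)'+\omega y^2\big)u^2 .
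\end{equation}

\section{The polyhedral projective spaces}\label{space}

Let $\pi/6<\alpha\leq\pi/4$, and define $\beta\in[\pi/4,\pi/2)$ by
$\sin\alpha\sin\beta=1/2$. Let $T$ be the tetrahedron with vertices
\[
(0,0,0),\quad (0,0,1),\quad (\cot\beta,0,1),\quad (\cot\beta,\cot\beta\tan\alpha,1).
\]
Its faces, which we call $a,b,I,J$, have inward unit normals
\begin{align*}
n_a&=(0,1,0), & n_J&=(\sin\alpha,-\cos\alpha,0),\\
n_b&=(0,0,-1), & n_I&=(-\sin\beta,0,\cos\beta).
\end{align*}
The faces $I$ and $J$ meet at angle $\pi/3$, so their reflections generate a group
of order $6$. The orbit of $e_1=(0,0,1)$ consists of three unit vectors
$e_1,e_2,e_3$ with mutual products $\kappa=-\cos2\beta\in[0,1)$. The six images of
$T$ fill the polyhedron
\[
\Pi=\big\{p=x_1e_1+x_2e_2+x_3e_3\ :\ x_i\geq0,\ \langle p,e_i\rangle\leq1\big\},
\]
and $T$ is the part where $x_1\geq x_2\geq x_3$. This polyhedron is a
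combinatorial cube. The face $a_i=\{x_i=0\}$ is opposite to
$b_i=\{\langle p,e_i\rangle=1\}$ and orthogonal to $b_j$ for $j\neq i$. Let $\Gamma$
be the union of the six edges $a_i\cap a_j$ and $b_i\cap b_j$.

\vspace{.2cm}

Take sixteen copies of $\Pi$, labelled by the group $G=\{\pm1\}^4$. Glue two
copies along $a_i$ if their labels differ only in the $i$-th sign, $i\leq3$, and
along $b_1\cup b_2\cup b_3$ if they differ only in the fourth sign. The result
is the double of a ball, and $-1\in G$ acts on it as the antipodal map. We denote
the quotient by $RP^3_\alpha$. Its metric is smooth and flat away from the copies
of $\Gamma$, since four right angles meet along each of the other edges.

For $\alpha=\pi/4$ we get the cube $[-1,1]^3$ with antipodal boundary points
identified. Up to scale, this is the space used in \cite{ros}.

\section{The minimal surface}

\subsection{The minimal hexagon}

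Consider the spherical quadrilateral
\[
K=\big\{(1,Y,Z)/\varrho\ :\ 0\leq Y\leq\tan\alpha,\ 0\leq Z\leq\tan\beta\big\},
\]
where $\varrho=\sqrt{1+Y^2+Z^2}$. Its sides $Y=0$, $Z=0$, $Y=\tan\alpha$,
$Z=\tan\beta$ lie in the planes orthogonal to $n_a,n_b,n_J,n_I$, and we call them
$a,b,J,I$ too. The angle at the vertex $C=I\cap J$ is $2\pi/3$, and the other three
angles are right.

Minimal discs meeting the faces of a tetrahedron orthogonally were found by
Smyth \cite{smyth}, and closed surfaces were built from such discs by reflection
in \cite{kps}. We give a direct construction, which also identifies the Gauss image.

\begin{lemma}\label{hexagon}
There is an embedded minimal quadrilateral in $T$ whose Gauss map is a
homeomorphism onto $K$, and which meets each face orthogonally and exactly along
the side of the same name. Its six images form a smooth embedded minimal hexagon
$H\subset\Pi-\Gamma$.
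\end{lemma}

\begin{proof}
Let $N(\xi,\eta)$ be a conformal map from a rectangle onto $K$ which takes vertices
to vertices and the horizontal sides to $b$ and $I$. By conformality the form
\[
dX=\frac{N_\xi\,d\xi-N_\eta\,d\eta}{|N_\xi|^2}
\]
is closed, and $X$ is a conformal minimal immersion with Gauss map $N$. It is
regular at the three right angles, by reflection. If $\zeta$ is the complex
coordinate of the rectangle centered at the fourth vertex, then $|N_\xi|$ is
comparable to $|\zeta|^{1/3}$. Hence $X$ is continuous there, and $|dX|$ is
comparable to $|dz|$, where $z=\zeta^{2/3}$.

Along $b$ and $I$ the form $dX$ is a positive multiple of $dN$, and along $a$ and
$J$ it is a negative multiple. Moreover
\begin{align*}
\langle N,n_a\rangle&=Y/\varrho, &
\langle N,n_J\rangle&=\cos\alpha\,(\tan\alpha-Y)/\varrho,\\
\langle N,n_b\rangle&=-Z/\varrho, &
\langle N,n_I\rangle&=-\cos\beta\,(\tan\beta-Z)/\varrho.
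\end{align*}
So, for each side $F$, the harmonic function $\langle X,n_F\rangle$ is constant on
$F$, increases strictly as we leave $F$ along either adjacent side, and is
monotone on the opposite side. It therefore attains its minimum exactly on $F$.
After a translation and a dilation, $X$ takes values in $T$ and meets each face
exactly along the corresponding side. It does so orthogonally, since
$\langle N,n_F\rangle=0$ on $F$. In particular $X$ misses the edges $a\cap J$ and
$b\cap I$.

The rest of $T$ is foliated by the segments that join these two edges, and the
space of segments is a square. The directions of the segments belong to $K$, and
any two vectors of $K$ have positive product, so the segments are transverse to
$X$. Projecting along them gives a proper local diffeomorphism from the open
rectangle to the open square. This is a covering, hence a bijection. On the
boundary $X$ is injective by the previous paragraph. Thus $X$ is an embedding.

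The six images of $X$ fit together smoothly by Schwarz reflection. Near their
common vertex they define a bounded harmonic map on a punctured $z$-disc, with
$|dX|$ comparable to $|dz|$, so that point is regular as well.
\end{proof}

The sides of $H$, named after the faces that contain them, are
$a_1,b_3,a_2,b_1,a_3,b_2$ in cyclic order. By reflection, the copies of $H$ form a
closed connected embedded minimal surface $\Sigma_\alpha$ in the smooth flat part of
$RP^3_\alpha$. The normal of $H$ is tangent to the faces, so it extends to
$\Sigma_\alpha$. Therefore $\Sigma_\alpha$ is two-sided, and hence orientable. It has
$8$ hexagons, $24$ edges and $12$ vertices, so its genus is $3$.

\subsection{Rectangles and half lenses}

We give $H$ the metric of (\ref{gauss}), in which it consists of six copies of
$K$. Use longitude $\phi\in[0,\alpha]$ and latitude on $K$, so that $b$ lies on the
equator and $a$ on the meridian $\phi=0$. The spherical triangle with vertices at
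the north pole, $a\cap I$ and $C$ has angles $\alpha,\pi/2,\pi/3$. Hence the latitude
$h$ of $C$ satisfies
\[
\sin h=\cot\alpha/\sqrt3 .
\]
The parallel through $C$ cuts $K$ into a coordinate rectangle and a curved
triangle, whose angle at $C$ is $\pi/6$. In $H$ the six rectangles are joined in
pairs along $J$, and the six triangles in pairs along $I$. We obtain:
\begin{itemize}
\item[$\circ$] Three {\it rectangles} $R_i$ with base $b_i$. The side opposite to
the base is called the {\it arc} of $R_i$. It is parametrized by
$s=\phi/\alpha\in[0,2]$, and it passes through $C$ at $s=1$.
\item[$\circ$] Three {\it half lenses} $D_i$ with base contained in $a_i$ and angle
$\pi/3$ at $C$. The two curved sides of $D_i$ are halves of the arcs of $R_j$,
$j\neq i$. When working in $D_i$ we parametrize both by $s\in[0,1]$, with $s=0$
on $a_i$.
\end{itemize}

From now on, in this section, $\alpha=0.669$. Then $\sin h=0.730242\ldots$ and
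\begin{gather*}
p=\alpha\sin h=0.48853\ldots,\qquad q=\alpha^2\cos^2h=0.20889\ldots,\\
\ell=\alpha^{-1}\operatorname{artanh}(\sin h)=1.38900\ldots
\end{gather*}
For $k>0$ put
\[
E(k)=\frac{(k^2-q)\tanh k\ell-pk}{k-p\tanh k\ell}-0.08,
\]
and let $E(0)=-(p+q\ell)/(1-p\ell)-0.08$ be its limit. The values at
$0,\pi/4,\pi/2,3\pi/4$ are $-2.5026$, $-0.2277$, $1.2304$, $2.1545$, to four
decimals. We will use that
\begin{equation}\label{E}
\begin{gathered}
E(0)>-2.503,\qquad E(\pi/4)>-0.228,\qquad E(\pi/2)>1.23,\\
E(3\pi/4)>2.15,\qquad E(k)>k-0.17\ \text{ for }k\geq\pi .
\end{gathered}
\end{equation}
The last bound holds because
$k-0.08-E(k)\leq\big(q+2k(k+p)e^{-2k\ell}\big)/(k-p)$. The right side decreases for
$k\geq\pi$, and it is less than $0.09$ at $k=\pi$.

\begin{lemma}\label{pieces}
Let $u$ be a Lipschitz function on the minimal hexagon $H$.
\begin{itemize}
\item[$i)$] Let $v$ be the restriction of $u$ to the arc of $R_i$. At each end of
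$[0,2]$ take the Neumann condition or, if $u$ vanishes on that side of $R_i$, the
Dirichlet condition. Let $v_k$ be the coefficients of $v$ in the corresponding
orthonormal basis of eigenfunctions of $-d^2/ds^2$, with eigenvalues $k^2$. Then
\[
Q_{R_i}(u)-0.08\int_0^2v^2\ \geq\ \sum_kE(k)\,v_k^2 .
\]
If $u=0$ on $b_i$, the left side is also at least $0.3\int_0^2v^2$.

\item[$ii)$] Let $v_+,v_-$ be the restrictions of $u$ to the curved sides of $D_i$.
Then
\[
Q_{D_i}(u)+0.08\int_0^1(v_+^2+v_-^2)\ \geq\ \int_0^1\frac{(v_+-v_-)^2}{0.545\,(1-s^2)} .
\]
If $u=0$ on $a_i$, we may add $1.07\int_0^1\big(\frac{v_++v_-}2\big)^2$ to the right side.

\item[$iii)$] If $u$ vanishes on the three arcs and $u\not\equiv0$, then $Q_H(u)>0$.
\end{itemize}
\end{lemma}

Note that the six left sides in $i)$ and $ii)$ add up to $Q_H(u)$.

\begin{proof}
$i)$ Define the Mercator coordinate $r\in[0,\ell]$ by requiring that $\tanh\alpha r$ be
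the sine of the latitude. Then
\[
Q_{R_i}(u)=\int_0^2\!\!\int_0^\ell
\big(u_r^2+u_s^2-2\alpha^2\operatorname{sech}^2(\alpha r)\,u^2\big)\,dr\,ds .
\]
The equation $z''=(k^2-2\alpha^2\operatorname{sech}^2\alpha r)z$ has the solution
\[
z_k=k\cosh kr-\alpha\tanh\alpha r\,\sinh kr\quad(k>0),\qquad
z_0=1-\alpha r\tanh\alpha r .
\]
These functions are positive on $[0,\ell]$, because $p\ell<1$. They satisfy $z_k'(0)=0$ and
$z_k'(\ell)/z_k(\ell)=E(k)+0.08$. We expand $u$ in the variable $s$ and apply
(\ref{picone}) to each coefficient, with $\omega=1$ and $y=z_k'/z_k$. This gives the
first inequality. If $u=0$ on $b_i$, we discard $u_s^2$ and use the solution
$\tanh\alpha r$ for $k=0$. Its logarithmic derivative at $\ell$ is $q/p>0.38$.

\vspace{.2cm}

$ii)$ Develop $D_i$ in the sphere, and take the stereographic coordinate $\zeta$
centered at $a\cap I$ in which $C$ is a point $d\in(0,1)$. The curved sides lie on
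circles through $d$ and $-d$. So, in the bipolar coordinates
$\zeta=d\tanh\frac{\tau+i\sigma}2$, the half lens is $\{\tau\geq0,\ |\sigma|\leq\nu\}$,
where $\nu=\pi/6$. Its metric is $\Lambda^2(d\tau^2+d\sigma^2)$, with
\[
\Lambda=\frac{2d}{(1+d^2)\cosh\tau+(1-d^2)\cos\sigma}.
\]
The number $e^\tau$ is the ratio of the chordal distances to $-d$ and to $d$. On the
curved sides it equals $\sin\frac{\alpha(1+s)}2\big/\sin\frac{\alpha(1-s)}2$. We use
this relation to regard $s$ as a function of $\tau$ on all of $D_i$. Then
\[
\Omega:=\frac{ds}{d\tau}=\frac{\cos\alpha s-\cos\alpha}{\alpha\sin\alpha},
\qquad 0.5\,(1-s^2)\leq\Omega\leq0.52\,(1-s^2).
\]
The bounds hold because $\cos\alpha s$ is a convex function of $s^2$ and
$\alpha^{-1}\tan(\alpha/2)<0.52$. For fixed $\tau$, the factor $\Lambda$ is largest
on the curved sides, where $\Lambda\,d\tau=\alpha\cos h\,ds$. Hence
$\Lambda^2\leq q\,\Omega^2$, and for each $\sigma$
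\[
\int_0^\infty(u_\tau^2-2\Lambda^2u^2)\,d\tau\ \geq\
\int_0^1(1-s^2)\big(0.5\,u_s^2-0.2175\,u^2\big)\,ds .
\]

Now apply (\ref{picone}) with $\omega=1-s^2$. We take $y=-cs$ with $c=0.145$ in general,
and $y=1/s-cs$ with $c=0.087$ if $u=0$ on $a_i$. The boundary terms vanish, and
$-(\omega y)'-\omega y^2$ equals, respectively,
\[
c(1-3s^2)-c^2s^2(1-s^2)\qquad\text{and}\qquad 2+c(3-5s^2)-c^2s^2(1-s^2).
\]
Since $s^2(1-s^2)\leq1/4$, the last integral is at least $\mu\int_0^1u^2ds$, where
$\mu=-0.148$ in the first case and $\mu=0.912$ in the second. Thus
\begin{equation}\label{lens}
Q_{D_i}(u)\geq\int_0^\infty\!\!\int_{-\nu}^{\nu}\big(u_\sigma^2+\mu\,\Omega\,u^2\big)\,d\sigma\,d\tau .
\end{equation}
Put $\theta^2=|\mu|\Omega$ and $\bar v=(v_++v_-)/2$. With the boundary values $v_\pm$
fixed, the minimum of the inner integral is, in the two cases,
\begin{gather*}
\frac{\theta}{\sin2\theta\nu}\,(v_+-v_-)^2-\theta\tan(\theta\nu)\,(v_+^2+v_-^2),\\
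\frac{\theta}{2\tanh\theta\nu}\,(v_+-v_-)^2+2\theta\tanh(\theta\nu)\,\bar v^2 .
\end{gather*}
Both coefficients of $(v_+-v_-)^2$ are at least $1/(2\nu)$, and $2\nu\cdot0.52<0.545$.
In the first case $\theta^2\nu^2<0.022$, so
$\theta\tan\theta\nu\leq1.01\,\theta^2\nu\leq0.08\,\Omega$. In the second case
$\theta^2\nu^2<0.131$, so
$2\theta\tanh\theta\nu\geq2\theta^2\nu(1-\theta^2\nu^2/3)\geq0.91\,\Omega$. Moreover
$0.91\,\bar v^2\geq1.07\,\bar v^2-0.08\,(v_+^2+v_-^2)$. Integrating with
$d\tau=ds/\Omega$ gives $ii)$.

\vspace{.2cm}

$iii)$ By $i)$ we have $Q_{R_i}(u)\geq0$. If equality holds, each coefficient of $u$
is a multiple of $z_k$ that vanishes at $\ell$, so $u=0$ on $R_i$. On $D_i$ we use
(\ref{lens}) and $\int u_\sigma^2\,d\sigma\geq9\int u^2d\sigma$.
\end{proof}

\subsection{The index}

\begin{theorem}\label{index}
For $\alpha=0.669$, the surface $\Sigma_\alpha\subset RP^3_\alpha$ has index $1$ and
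nullity $0$.
\end{theorem}

\begin{proof}
The eigenspaces of $Q$ split according to the characters of $G$ which are trivial
on $-1$. Consider an eigenfunction that belongs to a nontrivial character. Either
it is odd in the fourth sign, and it vanishes on $b_1\cup b_2\cup b_3$, or it is odd
in exactly two of the first three signs, and it vanishes on two of the sides $a_i$.

In the first case the eigenvalue is positive by Lemma \ref{pieces}. In the second
case it is positive by Claim 2 below and the symmetry of $H$. Claim 1 shows that
the trivial character has at most one nonpositive eigenvalue, counted with
multiplicity. Since $Q(1)<0$, the theorem follows from the two claims.

In both claims we bound the positive terms of Lemma \ref{pieces} from below by
pairing them with a fixed function, as in Thomson's principle for electrical
networks. To estimate the tails of the resulting series, suppose that
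$|c_k|\leq B/k$ for $k=k_0,k_0+d,k_0+2d,\dots$, where $k_0>10$ and $d\leq\pi$. Then
$E(k)>0.98\,k$, and the convexity of $k^{-3}$ gives
\begin{equation}\label{tail}
\sum_k\frac{c_k^2}{E(k)}\ \leq\ \frac{B^2}{1.96\,d\,(k_0-d/2)^2}.
\end{equation}

\vspace{.2cm}

Claim 1. {\it Let $m_j$ be the mean of $u$ on the arc of $R_j$. If $m_1+m_2+m_3=0$
and $u\not\equiv0$, then $Q_H(u)>0$.}

\vspace{.2cm}

Let $v_j$ be the restriction of $u$ to the arc of $R_j$, with $j$ taken modulo $3$.
Orient the arcs so that the jumps across the half lenses are
$w_j(s)=v_j(s)-v_{j+1}(2-s)$, $0\leq s\leq1$. Write
\[
v_j=m_j+\sum_{k=\pi/2,\,\pi,\,3\pi/2,\dots}v_{j,k}\cos ks,\qquad M=\sum_j m_j^2 .
\]
By Lemma \ref{pieces} and (\ref{E}), we have $Q_H(u)\geq P-5.006\,M$, where
\[
P=\sum_{j}\sum_{k>0}E(k)\,v_{j,k}^2+\sum_j\int_0^1\frac{w_j^2}{0.545\,(1-s^2)} .
\]

Take $f(s)=0.7+1.8\cosh(6s)/\sinh6$. Then $\int_0^1f=1$,
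$\int_0^1(1-s^2)f^2=0.4846\ldots$, and
\[
f_k:=\int_0^1f\cos ks\,ds=0.7\,\frac{\sin k}{k}+1.8\,\frac{6\cos k+k\coth6\,\sin k}{36+k^2}.
\]
The first coefficients satisfy
\[
\begin{array}{c|ccc|ccc}
k&\pi&2\pi&3\pi&\pi/2&3\pi/2&5\pi/2\\ \hline
|f_k|\leq&0.2355&0.1431&0.0866&0.5192&0.2943&0.2339
\end{array}
\]
Also $|f_k|\leq0.9/k$ for the multiples of $\pi$, and $|f_k|\leq2.51/k$ for the odd
multiples of $\pi/2$. Let $S_1$ and $S_2$ be the sums of $f_k^2/E(k)$ over these two
sets of positive frequencies. The table, (\ref{E}) and (\ref{tail}) give
\[
S_1<0.0229+0.0011=0.024,\qquad S_2<0.2454+0.0116=0.257 .
\]

Put $\delta_j=m_j-m_{j+1}$, so that $\sum\delta_j^2=3M$. Inserting the Fourier series
in $w_j$, we get
\[
3M=\sum_j\delta_j\int_0^1fw_j-\sum_j\sum_{k>0}(\delta_j-\delta_{j-1}\cos2k)\,f_k\,v_{j,k}.
\]
The factor $\delta_j-\delta_{j-1}\cos2k$ is $3m_j$ if $k$ is a multiple of $\pi$, and
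$-\delta_{j+1}$ otherwise. By the Cauchy--Schwarz inequality,
\[
(3M)^2\leq P\cdot3M\,(0.545\cdot0.485+3S_1+S_2)\leq0.594\cdot3M\,P .
\]
Hence $P\geq5.05\,M$. So $Q_H(u)\leq0$ forces $M=P=0$. Then $u$ vanishes on the
arcs, and Lemma \ref{pieces}, $iii)$, proves the claim.

\vspace{.2cm}

Claim 2. {\it If $u=0$ on $a_1\cup a_2$ and $u\not\equiv0$, then $Q_H(u)>0$.}

\vspace{.2cm}

We may assume that $u$ is even under the reflection that exchanges $e_1$ and $e_2$.
Indeed, the even and odd parts of $u$ are orthogonal for $Q_H$, and the absolute
value of the odd part is an even function on which $Q_H$ takes the same value.

Let $v$ and $w$ be the restrictions of $u$ to the arcs of $R_1$ and $R_3$, both with
$s=0$ on $a_2$. Their halves $0\leq s\leq1$ are the values of $u$ on the curved
sides of $D_2$. We have $v=\sum v_k\sin ks$, over the odd multiples of $\pi/4$.
Since $w(2-s)=w(s)$, we have $w=\sum w_k\sin ks$, over the odd multiples of $\pi/2$.
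By symmetry, Lemma \ref{pieces} and (\ref{E}) give
$\frac12Q_H(u)\geq P-0.228\,v_{\pi/4}^2$, where now
\begin{align*}
P={}&\sum_{k>\pi/4}E(k)\,v_k^2+\frac12\sum_kE(k)\,w_k^2\\
&+\int_0^1\frac{(v-w)^2}{0.545\,(1-s^2)}+1.07\int_0^1\Big(\frac{v+w}2\Big)^2 .
\end{align*}

Take $g(s)=\sinh(6s)/\sinh6$ and $y(s)=3s/8$. Then $\int_0^1y^2=3/64$ and
$\int_0^1(1-s^2)(g+y/2)^2=0.02956\ldots$ Put
\begin{align*}
G_k&=\int_0^1g\sin ks\,ds=\frac{6\coth6\,\sin k-k\cos k}{36+k^2},\\
F_k&=\int_0^1(g+y)\sin ks\,ds=G_k+\frac38\,\frac{\sin k-k\cos k}{k^2}.
\end{align*}
We find $F_{\pi/4}>0.1929$ and
\begin{gather*}
\begin{array}{c|ccccc}
k&3\pi/4&5\pi/4&7\pi/4&9\pi/4&11\pi/4\\ \hline
|F_k|\leq&0.3026&0.0219&0.1798&0.0411&0.1279
\end{array}\\[.2cm]
\begin{array}{c|ccc}
k&\pi/2&3\pi/2&5\pi/2\\ \hline
|G_k|\leq&0.1560&0.1031&0.0615
\end{array}
\end{gather*}
For the remaining odd multiples of $\pi/4$ we have $|F_k|\leq1.15/k$, because
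$|\sin k|=|\cos k|=1/\sqrt2$, $k>10$ and $k(6\coth6+k)<1.21\,(36+k^2)$. For the odd
multiples of $\pi/2$ we have $|G_k|\leq0.51/k$. Summing over the frequencies of $v$
and of $w$, respectively, and using (\ref{E}) and (\ref{tail}), we obtain
\begin{align*}
\sum_{k>\pi/4}F_k^2/E(k)&<0.0511+0.0049=0.056,\\
\sum_kG_k^2/E(k)&<0.02262+0.00048=0.0231 .
\end{align*}

Now integrate over $[0,1]$ the identity
\[
(g+y)\,v=g\,w+\Big(g+\frac y2\Big)(v-w)+y\,\frac{v+w}2 .
\]
This gives
\begin{align*}
F_{\pi/4}\,v_{\pi/4}={}&-\sum_{k>\pi/4}F_kv_k+\sum_kG_kw_k\\
&+\int_0^1\Big(g+\frac y2\Big)(v-w)+\int_0^1y\,\frac{v+w}2 .
\end{align*}
By the Cauchy--Schwarz inequality, $F_{\pi/4}^2\,v_{\pi/4}^2$ is at most
\[
\Big(0.056+2\cdot0.0231+0.545\cdot0.0296+\frac{3}{64\cdot1.07}\Big)P\leq0.1622\,P .
\]
Since $0.1929^2/0.1622>0.229$, we get $P\geq0.229\,v_{\pi/4}^2$. So $Q_H(u)\leq0$ forces
$v_{\pi/4}=0$ and $P=0$, and we conclude as in Claim 1.
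\end{proof}

\section{The main result}

The idea of rounding off the singular set by means of convex hypersurfaces is
taken from \cite{ros}. For a general smoothing theorem, in the Gromov--Hausdorff
sense, see \cite{lmps}. In our case an explicit formula is available.

\begin{lemma}\label{smooth}
Let $\pi/6<\alpha<\pi/4$. There is a smooth family of Riemannian metrics $g_\delta$ on
$RP^3$, $0\leq\delta<\delta_0$, such that
\begin{itemize}
\item[$i)$] $g_\delta$ has positive sectional curvature for $\delta>0$, and
\item[$ii)$] an open subset of $(RP^3,g_0)$ is homothetic to a neighborhood of
$\Sigma_\alpha$ in $RP^3_\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $c>0$ by $c^2/(1+c^2)=\kappa$, and fix a small $\varepsilon>0$. Choose two smooth
convex functions $\psi$ and $\chi$ on $\mathbb R$. The function $\psi$ is even and equals
$c|x|$ for $|x|\geq\varepsilon$. The function $\chi$ vanishes on $(-\infty,1-\varepsilon]$,
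and $\chi(1)=\varepsilon^2$. For $(x,w)\in\mathbb R^3\times\mathbb R$ put
\begin{align*}
t&=\sum_{i=1}^3\Big((1-\delta)\,\psi(x_i)+\delta c\sqrt{1+x_i^2}\,\Big),\\
\Phi_\delta&=w^2+\delta t+\sum_{i=1}^3\big(\chi(ct+x_i)+\chi(ct-x_i)\big).
\end{align*}
The function $\Phi_\delta$ is convex, proper and even in each variable, and
$\Phi_\delta(0)<\varepsilon^2$ for small $\delta$. So $M_\delta=\{\Phi_\delta=\varepsilon^2\}$ is a
centrally symmetric radial graph over $S^3$ which depends smoothly on $\delta$. Let
$g_\delta$ be the metric induced on $M_\delta/\pm=RP^3$ by
\[
\hat g=|dx|^2+dt^2+dw^2 .
\]

$i)$ The metric $\hat g$ is the product of a line and the graph of the convex function
$t$, so its sectional curvature is nonnegative. On this graph
\[
\operatorname{Hess}t=\frac{D^2t}{1+|Dt|^2},\qquad
\operatorname{Hess}(ct\pm x_i)=(c\mp\partial_it)\operatorname{Hess}t .
\]
For $\delta>0$ we have $D^2t>0$ and $|\partial_it|\leq c$. Since $\chi$ is convex and
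nondecreasing, the Hessian of $\Phi_\delta$ with respect to $\hat g$ is positive definite.
Hence $M_\delta$ has definite second fundamental form, and the Gauss equation gives
$i)$.

\vspace{.2cm}

$ii)$ Let $\delta=0$, and view $M^+=M_0\cap\{x_1,x_2,x_3,w\geq0\}$ in the Euclidean space
with coordinates $(x,t,w)$. The unit vectors
$e_i=(\partial_{x_i}+c\,\partial_t)/\sqrt{1+c^2}$ have mutual products $\kappa$, so
\[
\Pi'=\{t=c(x_1+x_2+x_3),\ w=\varepsilon,\ x_i\geq0,\ ct+x_i\leq1\}
\]
is homothetic to $\Pi$. Say that a point of $M^+$ is {\it near $a_i$} if
$x_i\leq\varepsilon$, and {\it near $b_i$} if $ct+x_i\geq1-\varepsilon$. Where none of these six
conditions holds, $M^+$ coincides with $\Pi'$.

On $M^+$ we have $ct\leq1-\max x_i$ and $ct\leq3c^2\max(x_1,x_2,x_3,\varepsilon)$. For small
$\varepsilon$ it follows that $ct\leq3c^2/(1+3c^2)<1-2\varepsilon$. So the terms $\chi(ct-x_i)$
vanish, and no point is near both $a_i$ and $b_i$. We remove the points that are near
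two faces $a_i,a_j$ or near two faces $b_i,b_j$. What is left is covered by regions
where, for some $\{i,j,k\}=\{1,2,3\}$, the equations of $M^+$ are
\[
t-c(x_j+x_k)=\psi(x_i),\qquad w^2+\chi(ct+x_j)=\varepsilon^2 .
\]
The first equation defines a curve in the plane orthogonal to $e_j,e_k,\partial_w$. The
second defines a curve in the plane spanned by $e_j$ and $\partial_w$. Thus each region
lies in the Riemannian product of two curves and a line.

Straightening the curves, whose bent parts have length $O(\varepsilon)$, maps what is left
of $M^+$ isometrically into a polyhedron $\Pi''$. This polyhedron is obtained from
$\Pi'$ by a common parallel displacement of the faces $a_i$ and another one of the
faces $b_i$, both of size $O(\varepsilon)$. So it is again homothetic to $\Pi$. The mirrors
$x_i=0$ and $w=0$ go to the faces $a_i$ and $b_1\cup b_2\cup b_3$, and the image omits
only points at distance $O(\varepsilon)$ from the edges $\Gamma$. Since $H$ is compact and
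disjoint from $\Gamma$, for small $\varepsilon$ the image contains a neighborhood in $\Pi''$
of the copy of $H$. Finally, the sixteen reflected copies of $M^+$ are glued as in
Section \ref{space}. This proves $ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\alpha=0.669$. By Theorem \ref{index} and Lemma \ref{smooth}, the manifold
$(RP^3,g_0)$ contains a closed orientable embedded minimal surface of genus $3$, index
$1$ and nullity $0$. As explained in Section 2, it persists with all these properties
for $g_\delta$ when $\delta>0$ is small, and these metrics have positive sectional
curvature.
\end{proof}

We finish by showing why the value $\alpha=\pi/4$ cannot be used. The proof of
Theorem \ref{main} does not depend on what follows.

\begin{proposition}\label{twisted}
The twisted $P$ surface $\Sigma_{\pi/4}$ of \cite{ros} has index at least $4$.
\end{proposition}

\begin{proof}
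Here $H$ is the classical hexagon of the $P$ surface in the cube $[0,1]^3$. The
components $N_i$ of its normal are nonnegative Jacobi functions. The function $N_1$
vanishes on $a_1\cup b_1$ and has zero conormal derivative on the other four sides, so
$Q_H(N_1)=0$.

The hexagon contains the segment $\{x_1+x_2=1,\ x_3=1/2\}$. It cuts $H$ into a half
$H^+$, with sides $a_1,b_3,a_2$, and a half $H^-$. The half turn
$\rho(x)=(1-x_2,1-x_1,1-x_3)$ about the segment exchanges the two halves, and
$N_1\circ\rho=N_2$. In particular $N_1=N_2$ on the segment. Consider the two-point
rearrangement
\[
u=\min(N_1,N_2)\ \text{ on }H^+,\qquad u=\max(N_1,N_2)\ \text{ on }H^- .
\]
This function is Lipschitz, it vanishes on $a_1\cup a_2$, and
\begin{align*}
Q_H(u)&=Q_{H^+}\big(\min(N_1,N_2)\big)+Q_{H^+}\big(\max(N_1,N_2)\big)\\
&=Q_{H^+}(N_1)+Q_{H^+}(N_2)=Q_H(N_1)=0 .
\end{align*}
If $Q_H$ were nonnegative on the functions that vanish on $a_1\cup a_2$, then $u$ would
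be a Jacobi function, hence analytic. This is impossible, because $u$ agrees with
$N_1$ on one open set and with $N_2$ on another. So $Q_H$ is negative on some function
that vanishes on $a_1\cup a_2$. We extend it to $\Sigma_{\pi/4}$, oddly in the first two
signs and evenly in the other two. Permuting the indices, we get negative eigenvalues
for three different nontrivial characters. The trivial character gives a fourth.
\end{proof}

The step of \cite{ros} that fails is Claim 2 in the proof of its Theorem 4, in the
numbering of the arXiv version. There, an eigenspace that is not fixed by the half
turn about a line of the surface is assumed to contain a function which is odd under
that half turn. These half turns do not normalize the covering group $I222$, so they
need not act on the eigenspaces of the quotient surface.

\end{document}
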